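\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\rb}{\bar\rho}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
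\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Newforms and the Artin conductor in $\ell$-adic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a newform theorem for the local Langlands correspondence in $\ell$-adic families for $GL_n$ of a $p$-adic field, for all $n\geq 2$ and all $\ell\neq p$. At every level, the mirahoric coinvariants of the universal family are free of rank one over an explicit Gorenstein ring built from the Galois representation. We also prove that the mod-$\ell$ correspondence of Emerton and Helm preserves Artin conductors and Artin $L$-factors.
\end{abstract}

\maketitle

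\section{Introduction}

Fix a $p$-adic field $F$, with integers $\fo$, maximal ideal $\fp=(\varpi)$ and residue field of order $q$, and put $G=GL_n(F)$ with $n\geq 2$. A newform theorem recovers the conductor of a Galois representation from the fixed vectors of a representation of $G$. Let $K_1(c)\subset GL_n(\fo)$ consist of the matrices whose last row is $(0,\dots,0,1)$ modulo $\fp^c$. If $\pi$ is an irreducible generic complex representation whose parameter has Artin conductor $a$, then
\begin{equation}\label{classical}
\dim \pi^{K_1(c)}=\beta(c-a),\qquad \beta(i):=\begin{cases}\binom{i+n-1}{n-1}& i\geq 0,\\ 0& i<0.\end{cases}
\end{equation}
This is due to Casselman for $n=2$ \cite{cas}, to Jacquet, Piatetski-Shapiro and Shalika for $c\leq a$ \cite{jpss81,jac,mat}, and to Reeder for $c>a$ \cite{ree}. The zeta integral of a suitable vector of level $a$, the newform, is the $L$-factor.

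In this paper we extend this theory to the local Langlands correspondence in families and modulo $\ell$, for any prime $\ell\neq p$. There are two obstacles. The conductor drops under specialization, so the answer cannot be a vector bundle. Moreover, $\ell$ may divide the pro-order of $K_1(c)$. Then fixed vectors modulo $\ell$ need not lift, and the coinvariants of a torsion-free family could have torsion that no point of characteristic zero detects.

To state the result, let $k=\overline{\mathbb{F}}_\ell$ and let $\rb:G_F\to GL_n(k)$ be continuous, with Swan conductor $\sw$. Let $\rho_R$ be its universal lift, over the ring $R$. The correspondence in families, conjectured by Emerton and Helm \cite{eh} and established by Helm and Moss \cite{hm}, attaches to $\rho_R$ an admissible $R[G]$-module $\cV$. It interpolates the \emph{contragredients} of the classical representations, so the counterpart of $\pi^{K_1(c)}$ is the module of coinvariants $\cV_{K_1(c)}$.

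Let $I\subset G_F$ be the inertia group and $\Phi$ a geometric Frobenius. Make $(\rho_R^\vee)_I$ an $R[T]$-module through the transpose of $\Phi$, and let $J\subset R[T]$ be its zeroth Fitting ideal. Put
\begin{equation}\label{rb}
(r,b)=(n-1,\;c-\sw-1)\ \text{ if }c\geq 1,\qquad (r,b)=(n,\,-\sw)\ \text{ if }c=0.
\end{equation}
If $b\geq 0$, let $R_c$ be the largest quotient of $R[e_1,\dots,e_r]$ over which the polynomial $T^r-e_1T^{r-1}+\dots+(-1)^re_r$ divides every element of $T^bJ$. If $b<0$, let $R_c=0$. Finally, let $\tau_i$ be the Hecke operator of level $K_1(c)$ attached to $\diag(\varpi 1_i,1_{n-i})$.

\begin{theorem}\label{intromain}
For every $c\geq 0$ there is an isomorphism of $R$-modules
$$R_c\xrightarrow{\ \sim\ }\cV_{K_1(c)}$$
under which multiplication by $e_i$ corresponds to $q^{-i(n-i)/2}\tau_i$. If the ring $R_c$ is nonzero, it is Gorenstein, and it is a self-dual maximal Cohen--Macaulay $R$-module.
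\end{theorem}

Both sides commute with arbitrary base change. For an $R$-algebra $A$, put $\rho_A=\rho_R\otimes_RA$, and say that $\rho_A$ \emph{has conductor $a$} if $(\rho_A^\vee)_I$ is locally free of rank $n+\sw-a$. Over a field this is the Artin conductor.

\begin{corollary}\label{introcor}
Let $A$ be any $R$-algebra.
\begin{enumerate}
\item The $A$-module $(\cV\otimes_RA)_{K_1(c)}$ is invertible if and only if $\rho_A$ has conductor $c$.
\item If $\rho_A$ has conductor $a$, then $(\cV\otimes_RA)_{K_1(c)}$ is free of rank $\beta(c-a)$ for every $c$.
\end{enumerate}
\end{corollary}

Emerton and Helm also attach to $\rb$ a representation $\bar\pi(\rb)$ of $G$ over $k$. It has finite length, may be reducible, and is realized on a space of Whittaker functions.

\begin{theorem}\label{intromodl}
Let $a$ be the Artin conductor of $\rb$. Then $\dim_k\bar\pi(\rb)^{K_1(c)}=\beta(c-a)$ for every $c$. The line of vectors of level $a$ contains a Whittaker function $W$ with $W(1)=1$, and
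$$\sum_{i\geq 0}q^{i(n-1)/2}\,W\big(\diag(\varpi^i,1,\dots,1)\big)X^i=\det\big(1-X\Phi\mid\rb^{\,I}\big)^{-1}.$$
\end{theorem}

One cannot replace $\bar\pi(\rb)$ here by its irreducible generic socle. For $n=2$ and an odd $\ell$ dividing $q+1$, the socle attached to an unramified $\rb$ can be cuspidal, and it then has conductor $2$ \cite{gk}.

The proof of Theorem \ref{intromain} has two halves. In \S\ref{whittakersection} we construct a surjection $R_c\to\cV_{K_1(c)}$. We read the relations off the $GL(n)\times GL(1)$ functional equation, at the level of a subgroup of $K_1(c)$ whose pro-order is prime to $\ell$. We check them at the minimal primes of a reduced $\ell$-torsion free base, and reach other rings by specializing a universal family; this is the technique Moss uses for the functional equation in \cite{moss}. The computation of the Hecke operators is that of Shintani \cite{shi}, carried out at positive level by Mann (see \cite[\S 2]{sor}), Kondo--Yasuda \cite{ky} and Miyauchi \cite{miy}. Surjectivity rests on the Kirillov model of Matringe and Moss \cite{mm}.

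In \S\ref{newformsection} we show that $R_c$ has no $R$-torsion, so that injectivity follows from \eqref{classical}. This is the geometric half. We express $R_c$ through the functions on a moduli space of Galois representations with an unramified subrepresentation. The equations are found by the method of Kempf, Lascoux and Weyman \cite{wey}, applied on a Quot scheme. The vanishing lemma which it requires is proved by induction over flag Quot schemes, as are the vanishing theorems of Krug \cite[\S 5]{krug}. Our dimension count adapts the one for tame parameters in \cite{h_curtis,sho}.

The closest earlier work on the problem is the following. Girsch and Kurinczuk \cite{gk} ask whether newform theory extends to characteristic $\ell$. They determine the conductor of supercuspidal representations, and prove uniqueness of the newform for cuspidal representations which are of depth zero or unramified minimax. Sorensen \cite{sor}, building on work of Mann and on \cite{cht}, studies $K_1(c)$-invariants in families, localized at the ideal generated by $\ell$ and the $\tau_i$, when $\ell\nmid\#GL_n(\mathbb{F}_q)$. For $n=2$, local deformation rings with an adjoined Frobenius eigenvalue are studied through explicit presentations in \cite{cal,bkm}. Self-duality and the Cohen--Macaulay property are what Zhu \cite{zhu} predicts for the coherent sheaf attached to a compact open subgroup. Our results require no hypothesis on $\rb$, $c$ or $\ell\neq p$.

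\section{Notation and Definitions}\label{notation}

Let $v$ be the valuation of $F$, and give $\fo$ volume one. We write $N\subset G$ for the unipotent upper triangular subgroup, $P$ for the subgroup with last row $(0,\dots,0,1)$, and $E_{ij}$ for the matrix units. For $t\in F^\times$, $x=(x_2,\dots,x_{n-1})\in F^{n-2}$ and $\lambda\in\ZZ^n$, put
$$\alpha(t)=\diag(t,1,\dots,1),\qquad \bar u(x)=1+\sum_jx_jE_{j1},\qquad \varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_n}),$$
and let $w=\left(\begin{smallmatrix}0&1_{n-1}\\1&0\end{smallmatrix}\right)$.

Let $\cO$ be the ring of integers of $\Frac(W(k))(\sqrt q)$, where $\sqrt q$ is taken positive if it is an integer. Fix $\psi:F\to\cO^\times$, trivial on $\fo$ but not on $\fp^{-1}$, and put $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in N$. A \emph{coefficient ring} is a reduced, $\ell$-torsion free, complete Noetherian local $\cO$-algebra with residue field $k$. A module $M$ over a reduced Noetherian ring is \emph{torsion-free} if it injects into $\prod_\fa M\otimes\kappa(\fa)$, where $\fa$ runs over the minimal primes. For a coefficient ring, each $\kappa(\fa)$ has characteristic zero and the cardinality of $\CC$. We embed it in $\CC$ so that $\sqrt q$ is positive.

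We normalize class field theory, and choose $\Phi$, so that $\Phi$ corresponds to $\varpi$. Let $I'$ be the kernel of the tame character $I\to\ZZ_\ell(1)$, and let $\sigma\in I$ lift a generator of $I/I'$. Then $\sigma\Phi=\Phi\sigma^q$ in $G_F/I'$. The group $I'$ has pro-order prime to $\ell$. Hence, for every lift $\rho$ of $\rb$, the module $\rho^{I'}$ is a free direct summand whose formation commutes with base change. We denote its rank by $m$. For the same reason, every specialization $\rho_\kappa$ of $\rho_R$ to a field has Swan conductor $\sw$, so its Artin conductor is
$$a(\rho_\kappa)=n+\sw-\dim\rho_\kappa^I.$$
Note that $m<n$ if $\sw>0$.

Let $\cX\subset GL_m\times GL_m$ be the $\cO$-scheme defined by $\sigma\Phi=\Phi\sigma^q$. We take all universal lifting rings over $\cO$.

\begin{theorem}[\cite{h_curtis}; {\cite[Thm 2.5 and its proof]{sho}}]\label{lci}
The scheme $\cX$ is a reduced complete intersection, flat of relative dimension $m^2$ over $\cO$. The universal lifting ring of any continuous finite-dimensional representation of $G_F$ over $k$ is a reduced complete intersection, flat over $\cO$.
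\end{theorem}

\begin{definition}[\cite{h_whitt}]
A smooth $A[G]$-module $V$ is co-Whittaker if it is admissible, $V_{N,\psi}$ is free of rank one over $A$, and the smooth dual of every fiber of $V$ has finite length and absolutely irreducible generic socle.
\end{definition}

Let $\rho$ be a lift of $\rb$ to a coefficient ring, and $\rho_\fa$ its specialization at a minimal prime. We write $\pi(\rho_\fa)$ for its image under the generic Langlands correspondence of Breuil and Schneider \cite[\S 4]{eh}, in the unitary normalization. Over $\CC$, this is the standard module induced from the essentially square-integrable representations attached to the indecomposable summands of the Frobenius-semisimple Weil--Deligne representation of $\rho_\fa$. The normalizations in the literature differ by twisting or dualizing $\rho$, which does not affect the next statement.

\begin{theorem}[{\cite[Thm 6.2.1]{eh}, \cite[\S 7]{hm}}]\label{llif}
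Let $\rho$ be a lift of $\rb$ to a coefficient ring $A$. Up to isomorphism there is a unique torsion-free co-Whittaker $A[G]$-module $\tpi(\rho)$ whose fiber at each minimal prime $\fa$ is the smooth dual of $\pi(\rho_\fa)$.
\end{theorem}

We put $\cV=\tpi(\rho_R)$. For any lift $\rho$ as in the theorem, $(\tpi(\rho)\otimes k)^\vee$ embeds in $\Ind_N^G\psi_k$, uniquely up to a scalar. Call the image $\bar\pi_\rho$. The representation $\bar\pi(\rb)$ of \cite[\S 5]{eh}, with scalars extended to $k$, is the sum of the spaces $\bar\pi_\rho$, over the lifts $\rho$ which come from rings of integers of finite extensions of $\QQ_\ell$.

We collect the facts needed over $\CC$. Put $X=q^{-s}$.

\begin{theorem}\label{complex}
Let $\pi=\pi(\rho_\fa)\otimes\CC$.
\begin{enumerate}
\item $\dim\pi^{K_1(c)}=\beta(c-a(\rho_\fa))$.
\item Let $W$ be a $\psi$-Whittaker function of $\pi$, let $\chi$ be a character of $F^\times$ of finite order, and put $\rho'=\rho_\fa\otimes\chi$. The integrals
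\begin{align*}
\Psi&=\int_{F^\times}\int_{F^{n-2}}W(\alpha(t)\bar u(x))\,\chi(t)|t|^{s-\frac{n-1}2}\,dx\,d^\times t,\\
\Psi'&=\int_{F^\times}W(w\alpha(t))\,\chi(t)|t|^{s-1+\frac{n-1}2}\,d^\times t
\end{align*}
converge to rational functions of $X$, for $|X|$ small and $|X|$ large respectively. The first integrand vanishes for $x$ outside a compact set independent of $t$. The product $\det(1-X\Phi\mid\rho'^I)\Psi$ lies in $\CC[X,X^{-1}]$, and for some $\epsilon\in\CC^\times$,
$$\Psi'=\epsilon X^{a(\rho')}\frac{\det(1-X\Phi\mid\rho'^I)}{\det(1-q^{-1}X^{-1}\Phi\mid(\rho'^\vee)^I)}\,\Psi.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Twisting the inducing representations by unramified characters changes neither the conductor nor the restriction of $\pi$ to $GL_n(\fo)$. A general such twist is irreducible, so (1) follows from \eqref{classical}. Part (2) is \cite[2.6, 2.7, 3.1]{jpss83} for $GL(n)\times GL(1)$ with $j=n-2$, combined with the compatibility of the local Langlands correspondence with $L$- and $\epsilon$-factors.
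\end{proof}

\begin{theorem}[{\cite[Thm 1.1]{mm}}]\label{kirillov}
Let $\pi\subset\Ind_N^G\psi_k$ be a subrepresentation of finite length with $\dim\pi_{N,\psi}=1$. An element of $\pi$ which vanishes on $P$ is zero.
\end{theorem}

\section{The Conductor of a Family of Galois Representations}\label{conductorsection}

For a ring $A$ and an ideal $\mathfrak{J}\subset A[T]$, let $D_j(\mathfrak{J})$ be the $A$-algebra classifying monic polynomials of degree $j$ which divide every element of $\mathfrak{J}$. It is the quotient of $A[e_1,\dots,e_j]$ by the coefficients of the remainders of the elements of $\mathfrak{J}$ on division by
$$Q_j=T^j-e_1T^{j-1}+\dots+(-1)^je_j.$$
Its formation commutes with base change. If $f$ is monic of degree $d$, then $D_j((f))$ is free of rank $\binom dj$. Indeed, for $j\leq d$ it is a base change of the extension $\ZZ[x_1,\dots,x_d]^{S_d}\subset\ZZ[x_1,\dots,x_d]^{S_j\times S_{d-j}}$.

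Now let $A$ be an $R$-algebra, and view $\sigma$ and $\Phi$ as $m\times m$ matrices acting on $\rho_A^{I'}$. Let $J_A\subset A[T]$ be the ideal generated by the $m\times m$ minors of
\begin{equation}\label{pencil}
\begin{pmatrix}\sigma-1\\ T-\Phi\end{pmatrix}.
\end{equation}
The transpose of this matrix presents the $A[T]$-module $(\rho_A^\vee)_I$. Thus $J_A$ is its Fitting ideal, and $J_R=J$.

\begin{definition}
With $r,b$ as in \eqref{rb}, put $A_c=D_r(T^bJ_A)$ if $b\geq 0$, and $A_c=0$ otherwise. Thus $A_c=R_c\otimes_RA$.
\end{definition}

In both cases of \eqref{rb} we have $r-b=n+\sw-c$. If $b<0$, then $\sw>0$ and $c\leq\sw$.

\begin{lemma}\label{product}
If $b\geq 0$, then $A_c\cong\prod_{j=0}^rD_j(J_A)\otimes_AD_{r-j}((T^b))$.
\end{lemma}
\begin{proof}
Over an $A$-algebra $A'$, monic polynomials of degree $j$ correspond to quotient rings of $A'[T]$ that are locally free of rank $j$. The ideal $J_A$ contains $\det(T-\Phi)$, whose constant term is a unit. Hence $A[T]/T^bJ_A=A[T]/J_A\times A[T]/(T^b)$. A locally free quotient of this product is a product of locally free quotients of the two factors.
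\end{proof}

\begin{lemma}\label{rank}
If $\rho_A$ has conductor $a$, then $J_A$ is generated by $f=\det(T-\Phi\mid\rho_A^I)$, and $A_c$ is free of rank $\beta(c-a)$. For $c=a$ we have $A_c=A$, and $Q_r$ maps to $T^bf$.
\end{lemma}
\begin{proof}
The Fitting ideal of a locally free $A$-module with an endomorphism $T$ is generated by the characteristic polynomial, and $\rho_A^I$ is the dual of $(\rho_A^\vee)_I$. If $b\geq 0$, then $T^bf$ has degree $r+c-a$, so $A_c$ is free of rank $\binom{r+c-a}{r}$. This equals $\beta(c-a)$, also when $c=0$. If $b<0$, then $c\leq\sw<a$, and both $A_c$ and $\beta(c-a)$ vanish.
\end{proof}

\begin{lemma}\label{converse}
If $A_c$ is an invertible $A$-module, then $\rho_A$ has conductor $c$.
\end{lemma}
\begin{proof}
The module $M=(\rho_A^\vee)_I$ is finitely presented, so we may assume that $A$ is local. Then $A_c=A$. By Lemma \ref{rank} over the residue field, the closed fiber of $M$ has dimension $d=n+\sw-c=r-b$. Only the factor $j=d$ of Lemma \ref{product} has nonzero closed fiber. Hence some monic polynomial of degree $d$ over $A$ divides every element of $J_A$, and so $J_A$ has no nonzero element of degree less than $d$.

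Choose a surjection $A^d\to M$, and a matrix $\Phi'$ lifting the action of $T$. Let $y=(y_1,\dots,y_d)$ lie in the kernel. Replacing the $i$th column of $T-\Phi'$ by $y$ gives a matrix of relations of the $A[T]$-module $M$. Its determinant lies in $J_A$ and has the form $y_iT^{d-1}+(\text{lower terms})$. Therefore $y=0$, and $M\cong A^d$.
\end{proof}

\section{Whittaker Functions and the Functional Equation}\label{whittakersection}

In this section $\rho$ is a lift of $\rb$ to a coefficient ring $A$. We fix $c$, and put $V=\tpi(\rho)$, $K=K_1(c)$ and $M=V_K$. By admissibility, $M$ is finitely generated over $A$.

Choose a surjection $\cInd_N^G\psi_A^{-1}\to V$ \cite[Thm 6.3]{h_whitt}. Let $\mu:V\to M'$ be an $A$-linear map invariant under an open subgroup. There is a unique smooth function $W_\mu:G\to M'$ such that $W_\mu(ug)=\psi(u)W_\mu(g)$ for $u\in N$, and
$$\mu(f)=\int_{N\backslash G}f(g)W_\mu(g)\,dg\qquad\text{for all }f\in\cInd_N^G\psi_A^{-1}.$$
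Here the measure gives the orbits of open pro-$p$ subgroups volumes in $p^\ZZ$, and one finds $W_\mu(g)$ by taking $f$ supported on a small orbit through $g$. The construction is functorial in $M'$, and $W_{\mu\circ h^{-1}}(g)=W_\mu(gh)$. If $M'$ is a field which is an $A$-algebra, then $\mu\mapsto W_\mu$ is the Whittaker model of $(V\otimes_AM')^\vee$.

If $\zeta\neq1$ is a root of unity of $p$-power order, then $1-\zeta$ is a unit of $\cO$. Therefore, if $W_\mu$ is right invariant under $h$,
\begin{equation}\label{support}
ghg^{-1}\in N\ \text{ and }\ \psi(ghg^{-1})\neq1\quad\Longrightarrow\quad W_\mu(g)=0.
\end{equation}

Let $W:G\to M$ be the function attached to the projection $V\to M$. It is right $K$-invariant. For $\lambda\in\ZZ^n$ put
$$w_\lambda=q^{\sum_j\lambda_j\left(\frac{n+1}2-j\right)}\,W(\varpi^\lambda).$$
By \eqref{support}, $w_\lambda=0$ unless $\lambda_1\geq\dots\geq\lambda_n$. We identify $A[e_1,\dots,e_r]$ with the ring of symmetric polynomials in $r$ variables. The Schur polynomials $s_\lambda$, for partitions $\lambda$ with at most $r$ parts, form a basis. Define an $A$-linear map
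$$\theta:A[e_1,\dots,e_r]\to M,\qquad s_\lambda\mapsto w_\lambda .$$

\begin{proposition}\label{surjection}
The map $\theta$ intertwines $e_i$ with $q^{-i(n-i)/2}\tau_i$, and induces a surjection $A_c\to M$. This surjection is bijective at every minimal prime of $A$.
\end{proposition}

The proof occupies the rest of this section.

\begin{lemma}\label{hecke}
The map $\theta$ is surjective, and intertwines $e_i$ with $q^{-i(n-i)/2}\tau_i$ for $1\leq i\leq r$. In particular its kernel is an ideal.
\end{lemma}
\begin{proof}
Write $K\diag(\varpi1_i,1_{n-i})K=\bigsqcup hK$. The operator $\tau_i$ on $M$ is induced by $\sum h^{-1}$, so $\tau_i(W(g))=\sum W(gh)$. Under $h\mapsto h\fo^n$, these cosets correspond to the lattices of index $q^i$ in $\fo^n$ which contain $\varpi\fo^n$ and, if $c\geq1$, surject onto the last coordinate. Hence representatives are given by the matrices $u\varpi^{\epsilon_S}$ (cf. \cite[Prop 1]{sor}). Here $S\subset\{1,\dots,r\}$ has $i$ elements, $\epsilon_S$ is its indicator vector, and $u\in N$ has entries running through representatives of $\fo/\fp$ at the positions $(j,j')$ with $j\in S$, $j'\notin S$, $j<j'$, and zero at the other off-diagonal positions. There are $\sum_{j\in S}(n-j)-\binom i2$ such positions.

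For a partition $\lambda$ we have $\psi(\varpi^\lambda u\varpi^{-\lambda})=1$. Since
$$\sum_{j\in S}(n-j)-\binom i2-\sum_{j\in S}\Big(\frac{n+1}2-j\Big)=\frac{i(n-i)}2,$$
we get $q^{-i(n-i)/2}\tau_iw_\lambda=\sum_Sw_{\lambda+\epsilon_S}$. By Pieri's rule this is $\theta(e_is_\lambda)$.

If $\theta$ were not surjective, Nakayama's lemma would give a nonzero $A$-linear map $\mu:M\to k$ killing its image. Then $W_\mu=\mu\circ W$ is a nonzero $K$-invariant element of $\bar\pi_\rho$, and it vanishes at every $\varpi^\lambda$ with $\lambda_n=0$. But $P=\bigcup_{\lambda_n=0}N\varpi^\lambda GL_{n-1}(\fo)$, so this contradicts Theorem \ref{kirillov}.
\end{proof}

Let $h_i=s_{(i)}$ be the complete symmetric polynomial, with $h_i=0$ for $i<0$. For all $i\in\ZZ$ we have $\theta(h_i)=q^{i(n-1)/2}W(\alpha(\varpi^i))$.

\begin{lemma}\label{recurrence}
Let $f=\sum_df_dT^d$ be a maximal minor of \eqref{pencil}. Then $\sum_df_dh_{i+d}$ lies in $\ker\theta$ for every integer $i>c-n-\sw$.
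\end{lemma}
\begin{proof}
We cannot check this at the minimal primes, since $M$ may have torsion. So we first prove a relation at a smaller level.

Write $\fo^\times=\Delta\times\fo'$, where $\Delta$ is a finite $\ell$-group and $\fo'$ has pro-order prime to $\ell$. Let $U\subset K$ be the subgroup generated by
$$1+\fp^{\max(c,1)}M_n(\fo),\qquad 1+\fp^cE_{n1},\qquad\alpha(\fo').$$
Modulo $\fp$ it is lower triangular, with diagonal entries of order prime to $\ell$. Hence its pro-order is prime to $\ell$, and $V_U\cong V^U$ is torsion-free. Let $W_U:G\to V_U$ be attached to the projection $V\to V_U$, and put
$$\phi(t)=|t|^{-\frac{n-1}2}\int_{F^{n-2}}W_U(\alpha(t)\bar u(x))\,dx .$$
By Theorem \ref{complex} at the minimal primes, the integrand has compact support in $x$, uniformly in $t$. Thus $\phi$ is a function $F^\times/\fo'\to V_U$ which vanishes for $v(t)\ll0$.

Let $A[\Delta][T]$ act on such functions by $([\delta]\phi)(t)=\phi(\delta t)$ and $(T\phi)(t)=\phi(\varpi t)$. Let $\delta_0\in\Delta$ be the $\Delta$-component of the image of $\sigma$ under class field theory. Let $\tilde f\in A[\Delta][T]$ be the minor of
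$\left(\begin{smallmatrix}\sigma-[\delta_0]\\ T-\Phi\end{smallmatrix}\right)$
formed with the same rows as $f$. We claim that
\begin{equation}\label{claim}
(\tilde f\phi)(t)=0\qquad\text{whenever }v(t)>c-n-\sw .
\end{equation}

Since $V_U$ is torsion-free, we may apply an $A$-linear map $V_U\to\CC$, where $A$ acts on $\CC$ through some $\kappa(\fa)$. Then $W_U$ becomes a $U$-invariant Whittaker function of $\pi(\rho_\fa)\otimes\CC$. Let $\chi$ be a complex character of $\Delta$, extended to $F^\times$ trivially on $\varpi$ and $\fo'$, and use the notation of Theorem \ref{complex}. For a suitable Haar measure,
$$\Psi=\sum_{t\in F^\times/\fo'}\phi(t)\chi(t)X^{v(t)}.$$

By the degree of a rational function we mean the order of its pole at $X=\infty$. We have $w\alpha(t)(1+yE_{n1})=(1+yt^{-1}E_{n-1,n})w\alpha(t)$. Taking $y\in\fp^c$, we see from \eqref{support} that $W_U(w\alpha(t))=0$ for $v(t)>c$. Hence $\Psi'$ has degree at most $c$. The factor in the functional equation has degree $a(\rho')+\dim\rho'^I$, which is $n+\sw$ because $\chi$ is tame. So $\Psi$ has degree at most $c-n-\sw$.

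Replacing $\phi$ by $\tilde f\phi$ multiplies the series $\Psi$ by the polynomial $\tilde f_\chi\in\CC[X^{-1}]$ obtained from $\tilde f$ by $[\delta]\mapsto\chi(\delta)^{-1}$ and $T\mapsto X^{-1}$. The space $\rho'^I$ is the kernel of $\sigma-\chi(\delta_0)^{-1}$ on $\rho_\fa^{I'}\otimes\CC$, with the same action of $\Phi$. Computing the minor in a basis which extends a basis of this kernel shows that $\det(X^{-1}-\Phi\mid\rho'^I)$ divides $\tilde f_\chi$. Therefore $\tilde f_\chi\Psi$ is a Laurent polynomial, of degree at most $c-n-\sw$. This holds for all $\chi$, so Fourier inversion on $\Delta$ gives \eqref{claim}.

Now project from $V_U$ to $M$, so that $W_U$ becomes $W$. We claim that $W(\alpha(t)\bar u(x))=0$ unless $x\in\fo^{n-2}$. Let $j$ be the largest index with $x_j\notin\fo$. By $K$-invariance we may assume that the later coordinates of $x$ are zero. For $y\in\fo$, conjugation by $\alpha(t)\bar u(x)$ then takes $1+yE_{1,j+1}\in K$ to
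$$1+y\,(tE_{1,j+1}+x_2E_{2,j+1}+\dots+x_jE_{j,j+1})\in N,$$
on which $\psi$ takes the value $\psi(yx_j)$. The claim follows from \eqref{support}. So the image of $\phi(\varpi^i\delta)$ in $M$ is $\theta(h_i)$ for every $\delta\in\Delta$, and \eqref{claim} projects to the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surjection}]
Suppose that $b\geq0$. Expanding in powers of $T^{-1}$, we have $1/Q_r=\sum_ih_iT^{-r-i}$. For a maximal minor $f$ of \eqref{pencil}, it follows that
$$\frac{T^bf}{Q_r}=\sum_{i\in\ZZ}\Big(\sum_df_dh_{i+d}\Big)T^{c-n-\sw-i}.$$
By Lemma \ref{recurrence}, this is a polynomial modulo the ideal $\ker\theta$. So $\theta$ factors through $A_c$.

Suppose that $b<0$. Then $c\leq\sw$ and $m<n$, so $-m>c-n-\sw$. Lemma \ref{recurrence} with $f=\det(T-\Phi)$ and $i=-m$ gives $1\in\ker\theta$. Hence $M=0=A_c$.

Finally, let $\fa$ be a minimal prime. The space $M\otimes\kappa(\fa)$ is dual to $\pi(\rho_\fa)^K$. By Theorem \ref{complex}(1) and Lemma \ref{rank}, it has the same dimension as $A_c\otimes\kappa(\fa)$.
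\end{proof}

\section{A Newform Theorem in Families}\label{newformsection}

We now show that $\theta$ is injective on $R_c$. The following is a more precise form of the first assertion of Theorem \ref{intromain}.

\begin{theorem}\label{main}
Let $\rho$ be a lift of $\rb$ to a coefficient ring $A$. Suppose either that $\rho$ is the universal lift, or that $\rho$ has conductor $a(\rb)$. Then $\theta:A_c\to\tpi(\rho)_{K_1(c)}$ is an isomorphism for every $c$.
\end{theorem}

\subsection{Proof of the newform theorem}

We need the following property of the rings $D_j(J)$. It is proved in \S\ref{torsionproof}.

\begin{theorem}\label{torsionfree}
For every $j\geq0$, the ring $D_j(J)$ is reduced, and is finite and torsion-free over $R$. Moreover $\RHom_R(D_j(J),R)\cong D_j(J)$ as $D_j(J)$-modules.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{intromain}]
If $\rho$ has conductor $a(\rb)$, then $A_c$ is free by Lemma \ref{rank}. If $A=R$ and $b\geq0$, Lemma \ref{product} gives an isomorphism of $R$-modules
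$$R_c\cong\bigoplus_{j=0}^rD_j(J)^{\oplus\binom b{r-j}},$$
so $R_c$ is torsion-free by Theorem \ref{torsionfree}. In either case, the kernel of the surjection of Proposition \ref{surjection} is torsion-free and vanishes at the minimal primes. Hence it is zero.

The ring $R$ is Gorenstein by Theorem \ref{lci}. So the duality in Theorem \ref{torsionfree} says that each nonzero $D_j(J)$ is a Gorenstein ring and a self-dual maximal Cohen--Macaulay $R$-module. The algebra $D_{r-j}((T^b))$ is finite free, with $r-j$ generators and $r-j$ relations, so it is a relative complete intersection. The assertions about $R_c$ now follow from Lemma \ref{product}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introcor}]
Coinvariants commute with base change, so $(\cV\otimes_RA)_{K_1(c)}\cong A_c$. Apply Lemmas \ref{rank} and \ref{converse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intromodl}]
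A finite-dimensional subspace of $\bar\pi(\rb)$ lies in a finite sum $\sum_i\bar\pi_{\rho_i}$, where $\rho_i$ is a lift to a discrete valuation ring $\cO_i$ finite over $\cO$. The image $A$ of $R$ in $\prod\cO_i$ is a coefficient ring, and the kernel of each map $A\to\cO_i$ is a minimal prime. The quotient of $\tpi(\rho_A)\otimes_A\cO_i$ by its torsion has the properties that characterize $\tpi(\rho_i)$ in Theorem \ref{llif}. Hence $\tpi(\rho_A)\otimes k$ surjects onto $\tpi(\rho_i)\otimes k$, and $\sum_i\bar\pi_{\rho_i}\subset\bar\pi_{\rho_A}$.

The $K_1(c)$-invariants of $\bar\pi_{\rho_A}$ are dual to $\tpi(\rho_A)_{K_1(c)}\otimes k$. This is a quotient of $k_c=A_c\otimes k$, by Proposition \ref{surjection}. So Lemma \ref{rank} gives $\dim\bar\pi(\rb)^{K_1(c)}\leq\beta(c-a)$.

For the opposite inequality, take a minimally ramified lift $\rho$ over the integers of a finite extension of $\QQ_\ell$ \cite[\S 2.4.4]{cht}. It satisfies $\operatorname{rank}\rho^I=\dim\rb^{\,I}$, so its generic fiber has conductor $a$. By Theorem \ref{complex}(1), the module $\tpi(\rho)_{K_1(c)}$ has generic rank $\beta(c-a)$. Hence $\dim\bar\pi_\rho^{K_1(c)}\geq\beta(c-a)$.

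Finally let $c=a$, so that $k_c=k$. Up to a scalar, a nonzero vector of level $a$ has $q^{i(n-1)/2}W(\alpha(\varpi^i))$ equal to the image of $h_i$ in $k_c$. By Lemma \ref{rank}, $Q_r$ maps to $T^b\det(T-\Phi\mid\rb^{\,I})$. Therefore $\sum h_iX^i$ maps to $\det(1-X\Phi\mid\rb^{\,I})^{-1}$.
\end{proof}

\subsection{Cohomology of a Quot scheme}

Fix $1\leq j\leq m$ and put $B=\cO[e_1,\dots,e_j]$. Let $\cZ$ be the $\cO$-scheme whose points over a scheme $Y$ are the $\cO_Y[T]$-module quotients $\cO_Y[T]^m\to\cT$ with $\cT$ locally free of rank $j$ over $\cO_Y$. The characteristic polynomial of $T$ on $\cT$ defines a map $\cZ\to\Spec B$. This map is projective, since $\cZ$ is closed in a Grassmannian of quotients of $(B[T]/Q_j)^m$. Its geometric generic fiber is $(\mathbb{P}^{m-1})^j$.

A basis of $\cT$ turns a point of $\cZ$ into a $j\times j$ matrix and $m$ vectors, subject to an open condition. So $\cZ$ is smooth of relative dimension $mj$ over $\cO$. The same holds if we add a $T$-stable partial flag in $\cT$, as one sees by using bases adapted to the flag.

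For $0\leq i\leq j$, let $\cZ_i$ classify chains of $\cO_Y[T]$-modules $\cO_Y[T]^m=\Lambda_0\supset\dots\supset\Lambda_i$ whose successive quotients $L_1,\dots,L_i$ are line bundles on $Y$. There is a map $\cZ_j\to\cZ$, given by $\cT=\Lambda_0/\Lambda_j$.

\begin{definition}
A vector bundle on $\cZ_i$ has weight at most $d$ if it has a filtration with quotients $L_1^{-a_1}\otimes\dots\otimes L_i^{-a_i}$, where $a_1,\dots,a_i\geq0$ and $a_1+\dots+a_i\leq d$. We use the same term on $\cZ_i\times\mathbb{A}^1$. A vector bundle on $\cZ$ has weight at most $d$ if its pullback to $\cZ_j$ does.
\end{definition}

For example, the $d$th exterior and divided powers of a sum of copies of $\cT^\vee$ have weight at most $d$. Weights add under tensor products.

\begin{lemma}\label{vanishing}
We have $H^0(\cZ,\cO_\cZ)=B$. If $\cF$ has weight at most $d$, then $H^\nu(\cZ,\cF)=0$ for $\nu>(m-1)\lfloor d/m\rfloor$. In particular, if $d\geq1$, then $H^\nu(\cZ,\cF)=0$ for $\nu\geq d$.
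\end{lemma}
\begin{proof}
We first prove the vanishing on $\cZ_i$, by induction on $i$. It is trivial on $\cZ_0=\Spec\cO$. On $\cZ_{i-1}\times\mathbb{A}^1$, with coordinate $x$, consider the vector bundles
$$\cE=\Lambda_{i-1}/(T-x)\Lambda_{i-1},\qquad\cG=\Lambda_0/(T-x)\Lambda_{i-1},\qquad\cT'=\Lambda_0/\Lambda_{i-1}.$$
There are exact sequences
$$0\to\cE\to\cG\to\cT'\to0,\qquad 0\to\cT'\xrightarrow{\,T-x\,}\cG\to\Lambda_0/(T-x)\Lambda_0\to0,$$
and the last term is trivial of rank $m$. So $\cE$ has rank $m$ and trivial determinant. The scheme $\cZ_i$ is the bundle of rank one quotients of $\cE$, and $L_i$ is the universal quotient.

It suffices to treat $L'\otimes L_i^{-a}$, where $L'$ is a line bundle of weight at most $d-a$ on $\cZ_{i-1}$. The derived pushforward of $L_i^{-a}$ to $\cZ_{i-1}\times\mathbb{A}^1$ is the structure sheaf if $a=0$, and is zero if $0<a<m$. These cases follow at once. If $a\geq m$, it is $(\Sym^{a-m}\cE)^\vee$, placed in degree $m-1$.

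Locally $\Sym\cG$ is a polynomial algebra over $\Sym\cE$, so the Amitsur complex
$$0\to\Sym\cE\to\Sym\cG\to\Sym\cG\otimes_{\Sym\cE}\Sym\cG\to\cdots$$
is locally split exact. Each term after $\Sym\cE$ is the symmetric algebra of a bundle built by extensions from $\cG$ and copies of $\cT'$, hence from trivial bundles and $L_1,\dots,L_{i-1}$. Take the part of degree $a-m$, dualize, and tensor with $L'$. This gives a left resolution of $L'\otimes(\Sym^{a-m}\cE)^\vee$ by bundles of weight at most $d-m$. By induction these have no cohomology above degree $(m-1)(\lfloor d/m\rfloor-1)$. As the scheme has finite cohomological dimension, dimension shifting gives the same bound for the bundle they resolve. Adding $m-1$ completes the induction.

Next we show that pullback to $\cZ_j$ is injective on the cohomology of vector bundles on $\cZ$. One passes from $\cZ$ to $\cZ_j$ in $j$ steps. Each step $Y'\to Y$ chooses a $T$-stable line in a vector bundle $\cB$ on $Y$, of rank $t$ say. Thus $Y'$ is the zero scheme of $x-T:\cO(-1)\to\cB$ on the product of $\mathbb{A}^1$ with the bundle of lines in $\cB$. Since $Y$ and $Y'$ are smooth of the same dimension, this section is regular. Among the terms $\bigwedge^i\cB^\vee\otimes\cO(-i)$ of its Koszul complex, only those with $i=0$ and $i=t$ have nonzero derived pushforward to $Y\times\mathbb{A}^1$. They contribute two line bundles, and the map between these is the resultant of $t$ linear forms in $t$ variables, namely $\det(x-T)$. So the derived pushforward of $\cO_{Y'}$ to $Y$ is $\cO_Y[x]/\det(x-T)$. This has $\cO_Y$ as a direct summand, and the projection formula gives the injectivity.

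The vanishing on $\cZ$ follows. Moreover $H^0(\cZ,\cO_\cZ)$ embeds in $H^0(\cZ_j,\cO_{\cZ_j})=\cO[x_1,\dots,x_j]$. It is therefore a domain, finite and of generic rank one over the normal ring $B$. Hence it equals $B$.
\end{proof}

Let $C$ be the coordinate ring of $GL_m\times GL_m$ over $\cO$, with universal pair $(\sigma,\Phi)$. For the moment we impose no relation between $\sigma$ and $\Phi$. Let $J_C\subset C[T]$ be generated by the maximal minors of \eqref{pencil}. The $2m$ rows of that matrix define a section of $\cT^{\oplus2m}$ on $\cZ\times_\cO\Spec C$. Let $\cY^0$ be its zero scheme. Putting $S=\cT^\vee$, we see that $\cY^0$ classifies triples $(\sigma,\Phi,S)$, where $S$ is a subbundle of rank $j$ of the trivial bundle of rank $m$ such that
$$\Phi S=S,\qquad\sigma|_S=1.$$
It is smooth over the Grassmannian of such $S$, and has relative dimension $2m^2-mj$ over $\cO$. So its codimension is $2mj$, and the section is regular.

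\begin{proposition}\label{equations}
\begin{enumerate}
\item The natural map $C\otimes_\cO B\to H^0(\cY^0,\cO_{\cY^0})$ induces an isomorphism $D_j(J_C)\cong H^0(\cY^0,\cO_{\cY^0})$.
\item If $\cF$ has weight at most $d$, with $d\geq1$, then $H^\nu(\cY^0,\cF)=0$ for $\nu\geq d$. In particular $\cO_{\cY^0}$ has no higher cohomology.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\mathcal{K}_i=\bigwedge^i\big((\cT^\vee)^{\oplus2m}\big)$. These are the terms of the Koszul resolution of $\cO_{\cY^0}$. By Lemma \ref{vanishing}, $H^{\nu+i}(\cZ,\cF\otimes\mathcal{K}_i)=0$ for $\nu\geq d$. This proves (2).

For (1) we first treat a universal matrix. Let $C^u$ be the polynomial ring over $B$ on the coefficients of a generic $2m\times m$ matrix with entries in $B[T]/Q_j$, graded so that these coefficients have degree one. Let $\fI_0\subset C^u$ be the ideal generated by the coefficients of its maximal minors, in the basis $1,T,\dots,T^{j-1}$. The rows of this matrix define a section of $\cT^{\oplus2m}$ on $\cZ\times_B\Spec C^u$. This section is regular, because it is given by a surjection of vector bundles on $\cZ$. Let $\cY^u$ be its zero scheme. The Koszul complex gives a spectral sequence of graded $C^u$-modules
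$$E_1^{-i,\nu}=H^\nu(\cZ,\mathcal{K}_i)\otimes_BC^u(-i)\ \Longrightarrow\ H^{\nu-i}(\cY^u,\cO_{\cY^u}).$$
By Lemma \ref{vanishing}, the only nonzero term of total degree at least zero is $E_1^{0,0}=C^u$. In total degree $-1$, the term $E_1^{-i,i-1}$ vanishes unless $i-1\leq(m-1)\lfloor i/m\rfloor$, that is, unless $i=1$ or $i=m$. This term is generated in degree $i$, and all differentials leaving it vanish, except the one with target $E^{0,0}$. Hence $\cO_{\cY^u}$ has no higher cohomology, and $H^0(\cY^u,\cO_{\cY^u})=C^u/\fI$ for a homogeneous ideal $\fI$ generated in degrees at most $m$.

We claim that $\fI=\fI_0$. On $\cY^u$ the rows are relations of $\cT$, whose Fitting ideal is $(Q_j)$. So $\fI_0\subset\fI$. Over an algebraic closure of $\Frac B$, the polynomial $Q_j$ has distinct roots. There $\fI_0$ defines a product of $j$ generic determinantal varieties, which is reduced, and onto which $\cY^u$ surjects. So $\fI/\fI_0$ is a torsion $B$-module. It remains to show that $C^u/\fI_0$ has no $B$-torsion in degrees at most $m$.

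In degrees less than $m$ the ideal $\fI_0$ is zero. In degree $m$ it is spanned by the coefficients of the minors. These are linearly independent over every residue field $\kappa$ of $B$, since one minor can be given any value in $\kappa[T]/Q_j$ while all the others vanish. Therefore they span a direct summand of the degree $m$ part of $C^u$. This proves the claim.

The matrix \eqref{pencil} defines a $B$-algebra map $C^u\to C\otimes_\cO B$, under which the Koszul complex of $\cY^u$ pulls back to that of $\cY^0$. Both rings are flat over $B$, so base change gives
$$R\Gamma(\cY^0,\cO_{\cY^0})\cong(C^u/\fI_0)\otimes^{\mathbf L}_{C^u}(C\otimes_\cO B).$$
The zeroth cohomology of the right side is $D_j(J_C)$.
\end{proof}

\subsection{Proof of torsion-freeness}\label{torsionproof}

We now prove Theorem \ref{torsionfree}. The ring $D_j(J)$ is a quotient of $D_j((\det(T-\Phi)))$, so it is finite over $R$ and vanishes for $j>m$. Also $D_0(J)=R$. So we may keep the assumption $1\leq j\leq m$.

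Let $\cY\subset\cY^0$ be the preimage of $\cX$, and let $\cQ$ be the quotient of the trivial bundle of rank $m$ by $S$. On $\cY^0$ the matrix $\sigma\Phi-\Phi\sigma^q$ kills $S$. It therefore defines a section $\xi$ of the bundle $(\cQ^\vee)^{\oplus m}$, of rank $m(m-j)$, and $\cY$ is the zero scheme of $\xi$.

\begin{lemma}\label{geometry}
The section $\xi$ is regular, and $\cY$ is flat of relative dimension $m^2$ over $\cO$, with trivial dualizing sheaf. It is reduced, and each of its generic points maps to a generic point of $\cX$.
\end{lemma}
\begin{proof}
Consider a geometric fiber of $\cY$ over $\cO$, and stratify it by the $GL_m$-orbit of the pair $(\sigma,S)$. Since $\sigma$ is conjugate to $\sigma^q$, its eigenvalues are roots of unity of order dividing $q^{m!}-1$. So only finitely many conjugacy classes of $\sigma$ occur. Choose a basis of $\ker(\sigma-1)$ adapted both to $S$ and to the flag of subspaces $\ker(\sigma-1)\cap\operatorname{im}(\sigma-1)^i$, and extend it to a Jordan basis. Then $S$ is the sum of the fixed lines of some of the unipotent Jordan blocks. Hence there are finitely many strata.

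Given $(\sigma,S)$, the possible $\Phi$, if there are any, form a coset of the stabilizer of $(\sigma,S)$. This stabilizer is the unit group of an algebra, so it is connected. Thus every nonempty stratum is irreducible of dimension $m^2$. As $m^2=(2m^2-mj)-m(m-j)$, the section $\xi$ is regular, also on each fiber. So $\cY$ is a local complete intersection, flat of relative dimension $m^2$ over $\cO$.

Every nonempty stratum contains a point at which $\Phi$ has distinct eigenvalues on $\ker(\sigma-1)$. Indeed, each unipotent Jordan block is conjugate to its $q$th power, and so is the sum of the remaining blocks. We may therefore take $\Phi$ block diagonal, in which case it preserves $S$, and rescale it independently on the unipotent blocks. The condition is open on the stratum, so it holds at its generic point.

Let $y$ be a generic point of $\cY$, and $x$ its image in $\cX$. Both have characteristic zero. The fiber of $\cY$ over $x$ is the scheme of $\Phi$-stable $j$-planes in $\ker(\sigma-1)$. It is finite \'etale over $\kappa(x)$, because the eigenvalues are distinct. Comparing dimensions, we find that $x$ is a generic point of $\cX$. By Theorem \ref{lci} the local ring at $x$ is the field $\kappa(x)$, so the local ring at $y$ is a field too. Being Cohen--Macaulay and generically reduced, $\cY$ is reduced.

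Finally, $\cY^0$ is open in the total space of the bundle $\mathcal{P}\oplus(\cQ^\vee)^{\oplus m}$ on the Grassmannian, where $\mathcal{P}$ is the bundle of endomorphisms preserving $S$. The bundle $\mathcal{P}$ is the kernel of a surjection from a trivial bundle onto the tangent bundle, so $\det\mathcal{P}$ is the canonical bundle of the Grassmannian. Hence $\omega_{\cY^0}=(\det\cQ)^{\otimes m}$. By adjunction, $\omega_\cY$ is trivial.
\end{proof}

Let $C_\cX$ be the coordinate ring of $\cX$, and put $D=D_j(J_C)\otimes_CC_\cX$.

\begin{lemma}\label{pushforward}
We have $H^0(\cY,\cO_\cY)=D$, and $H^\nu(\cY,\cO_\cY)=0$ for $\nu>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{geometry}, $\cO_\cY$ is resolved on $\cY^0$ by the Koszul complex of $\xi$, with terms $\bigwedge^i(\cQ^{\oplus m})$. The bundle $\cQ^{\oplus m}$ is the quotient of a trivial bundle $\mathcal{H}$ by $S^{\oplus m}$. Writing $\Gamma^d$ for divided powers, we have the exact complex
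$$0\to\Gamma^i(S^{\oplus m})\to\Gamma^{i-1}(S^{\oplus m})\otimes\mathcal{H}\to\dots\to{\textstyle\bigwedge^i}\mathcal{H}\to{\textstyle\bigwedge^i}(\cQ^{\oplus m})\to0 .$$
In this resolution, the term in homological degree $d$ has weight at most $d$. By Proposition \ref{equations}(2), the bundles $\bigwedge^i(\cQ^{\oplus m})$ have no higher cohomology on $\cY^0$. Hence $\cO_\cY$ has none, and $H^0(\cY,\cO_\cY)$ is the cokernel of
$$\xi:H^0(\cY^0,\cQ^{\oplus m})\to H^0(\cY^0,\cO_{\cY^0})=D_j(J_C).$$
The same proposition gives $H^1(\cY^0,S)=0$, so every section of $\cQ^{\oplus m}$ lifts to $\mathcal{H}$. The image of $\xi$ is therefore the ideal generated by the entries of $\sigma\Phi-\Phi\sigma^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsionfree}]
By the two lemmas, $D$ embeds in the product of the residue fields at the generic points of $\cY$, and these points lie over generic points of $\cX$. Let $L$ be the total ring of fractions of $C_\cX$, a product of fields of characteristic zero. Then $D$ embeds in $D\otimes_{C_\cX}L$, which is reduced and hence finite \'etale over $L$. The schemes $\cX$ and $\cY$ have the same relative dimension and trivial dualizing sheaves. So Grothendieck duality for the projective map $\cY\to\cX$, together with Lemma \ref{pushforward}, gives an isomorphism of $D$-modules
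\begin{equation}\label{duality}
\RHom_{C_\cX}(D,C_\cX)\cong D.
\end{equation}

It remains to pass to $R$. Every lift of $\rb$ is canonically the direct sum of its $I'$-invariants and a complement without $I'$-invariants. Choose a basis of $\rb$ adapted to this decomposition. The two summands of a lift are the graphs of two matrices with entries in the maximal ideal, and so they inherit bases. It follows that $R$ is a power series ring in $2m(n-m)$ variables over $R'\widehat\otimes_\cO R''$, where $R'$ and $R''$ are the lifting rings of the two summands of $\rb$. The ring $R'$ is a completed local ring of $\cX$, and $R''$ is flat over $\cO$ by Theorem \ref{lci}. Hence $C_\cX\to R$ is flat.

Now $D_j(J)=D\otimes_{C_\cX}R$ embeds in $D\otimes_{C_\cX}L\otimes_{C_\cX}R$. This ring is finite \'etale over $L\otimes_{C_\cX}R$, a localization of the reduced ring $R$. It is therefore reduced and flat over $R$. So $D_j(J)$ is reduced and torsion-free. The duality follows from \eqref{duality} by flat base change.
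\end{proof}

\begin{thebibliography}{JPSS83}

\bibitem[BKM21]{bkm} G. B\"ockle, C. Khare and J. Manning, \emph{Wiles defect for Hecke algebras that are not complete intersections}, Compos. Math. 157 (2021).

\bibitem[Cal18]{cal} F. Calegari, \emph{Non-minimal modularity lifting in weight one}, J. Reine Angew. Math. 740 (2018).

\bibitem[Cas73]{cas} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973).

\bibitem[CHT08]{cht} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).

\bibitem[EH14]{eh} M. Emerton and D. Helm, \emph{The local Langlands correspondence for $GL_n$ in families}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[GK25]{gk} J. Girsch and R. Kurinczuk, \emph{Newforms in cuspidal representations}, arXiv:2502.00116.

\bibitem[Hel16]{h_whitt} D. Helm, \emph{Whittaker models and the integral Bernstein center for $GL_n$}, Duke Math. J. 165 (2016).

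\bibitem[Hel20]{h_curtis} D. Helm, \emph{Curtis homomorphisms and the integral Bernstein center for $GL_n$}, Algebra Number Theory 14 (2020).

\bibitem[HM18]{hm} D. Helm and G. Moss, \emph{Converse theorems and the local Langlands correspondence in families}, Invent. Math. 214 (2018).

\bibitem[Jac12]{jac} H. Jacquet, \emph{A correction to Conducteur des repr\'esentations du groupe lin\'eaire}, Pacific J. Math. 260 (2012).

\bibitem[JPSS81]{jpss81} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981).

\bibitem[JPSS83]{jpss83} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem[Kru23]{krug} A. Krug, \emph{Extension groups of tautological bundles on punctual Quot schemes of curves}, arXiv:2305.17124.

\bibitem[KY12]{ky} S. Kondo and S. Yasuda, \emph{Local $L$ and epsilon factors in Hecke eigenvalues}, J. Number Theory 132 (2012).

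\bibitem[Mat13]{mat} N. Matringe, \emph{Essential Whittaker functions for $GL(n)$}, Doc. Math. 18 (2013).

\bibitem[Miy14]{miy} M. Miyauchi, \emph{Whittaker functions associated to newforms for $GL(n)$ over $p$-adic fields}, J. Math. Soc. Japan 66 (2014).

\bibitem[MM22]{mm} N. Matringe and G. Moss, \emph{The Kirillov model in families}, Monatsh. Math. 198 (2022); arXiv:2005.13484.

\bibitem[Mos16]{moss} G. Moss, \emph{Gamma factors of pairs and a local converse theorem in families}, Int. Math. Res. Not. (2016).

\bibitem[Ree91]{ree} M. Reeder, \emph{Old forms on $GL_n$}, Amer. J. Math. 113 (1991).

\bibitem[Shi76]{shi} T. Shintani, \emph{On an explicit formula for class-1 ``Whittaker functions'' on $GL_n$ over $P$-adic fields}, Proc. Japan Acad. 52 (1976).

\bibitem[Sho18]{sho} J. Shotton, \emph{The Breuil--M\'ezard conjecture when $l\neq p$}, Duke Math. J. 167 (2018).

\bibitem[Sor14]{sor} C. Sorensen, \emph{The local Langlands correspondence in families and Ihara's lemma for $U(n)$}, arXiv:1406.1830.

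\bibitem[Wey03]{wey} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, 2003.

\bibitem[Zhu20]{zhu} X. Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\end{thebibliography}
\end{document}
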